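\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{defini}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\om}{\Omega}
\newcommand{\dom}{{\partial\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\Dn}{\mathring{\mathrm{D}}}
\newcommand{\Cn}{\mathring{\mathrm{C}}^\infty}
\newcommand{\id}{\mathrm{id}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\skp}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\curl}{curl}
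\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dive}{div}

\title{\sc Regularity for Generalized Electro-Magnetic Problems
via Cartan's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Kuhn and Pauly on the Sobolev
regularity of a differential form $E$ for which $\dd E$, $\delta\eps E$ and the
tangential trace are prescribed. Cartan's formula and one partial integration
bound the tangential difference quotients of $E$ directly. No decomposition,
potential, compact embedding, Gaffney inequality or second order regularity
theorem is used. The weighted results in exterior domains follow by rescaling,
and one of their decay hypotheses turns out to be unnecessary.

\medskip
\noindent{\bf AMS MSC-Classifications} 35Q60, 35B65, 58A10
\end{abstract}

\tableofcontents

\section{Introduction}

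The static and the time-harmonic Maxwell equations control only certain
combinations of the first derivatives of a field. In the language of
differential forms these are the exterior derivative $\dd E$ and the
co-derivative $\delta\eps E$, where $\eps$ describes the medium. Kuhn and Pauly
\cite{KP} showed, for forms of any rank on a Riemannian manifold of any
dimension, that together with the tangential trace they control all derivatives:

\medskip
{\sf Suppose that $\dom$ is of class $\rC^{m+2}$ and $\eps$ of class
$\rC^{m+1}$. A square integrable form $E$ with $\dd E$ and $\delta\eps E$ in
$\rH^m(\om)$ and with tangential trace in $\rH^{m+1/2}(\dom)$ lies in
$\rH^{m+1}(\om)$. In exterior domains the same holds with polynomial weights.}
\medskip

\noindent
The precise statements are in section \ref{results}. Our aim is to prove them
from the elementary calculus of scalar Sobolev spaces.

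The idea is as follows. Flatten the boundary, let $x_j$ be a tangential
coordinate, and let $T_j$ be the contraction with the unit vector $e_j$.
Cartan's formula reads $\p_jE=T_j\dd E+\dd T_jE$. If $E$ has vanishing tangential
trace, then so has $T_jE$. Hence, for smooth forms of bounded support, partial
integration produces no boundary term and gives
\begin{equation}\label{idea}
\skp{\p_jE}{\p_jF}=\skp{T_j\dd E}{\p_jF}+\skp{T_j\p_jE}{\delta F}.
\end{equation}
No boundary condition is required of $F$, so we may take $F=\eps E$. The left
side then dominates $\norm{\p_jE}^2$ up to a lower order term, while the right
side grows only linearly in $\norm{\p_jE}$. Moreover, \eqref{idea} has an exact
counterpart for difference quotients (Lemma \ref{cartanlem}), so this argument
proves that $\p_jE$ exists. The normal derivative can then be read off from
$\dd E$ and $\delta\eps E$.

For vector fields in bounded domains of $\R^3$ with homogeneous boundary data the
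theorem is due to Weber \cite{Weber}; see \cite{CGS} for complex coefficients.
The proof in \cite{KP} estimates the difference quotients by duality. It needs a
Hodge-Helmholtz decomposition in a half ball, the Maxwell compactness property
and the absence of Dirichlet forms there, a reflection, a potential constructed
by Fourier transformation, an induction over the rank and a separate argument in
dimension two. A second regularity proof in $\R^N$ handles exterior domains.
Lemma \ref{cartanlem} and a rescaling replace all of these.

Several other approaches are known. Sil \cite{Sil} treats forms in Euclidean
domains, also in $\rL^p$ and H\"older spaces, by means of Gaffney's inequality
and the regularity of second order systems. In $\R^3$, Alberti \cite{Alberti}
(for H\"older regularity) and Melenk and W\"org\"otter \cite{MW} pass to scalar
elliptic problems through regular vector potentials. Pauly and Waurick \cite{PW}
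and Lim, Sprekeler and Waurick \cite{LSW} have recently given elementary proofs
for vector fields in convex domains and in cubes, respectively, when $m=0$ and
$\eps=\id$. Closest to our starting point is the method of Leis \cite{Leis} and
of Alberti and Capdeboscq \cite{AC}. There the vector form of Cartan's formula
(Appendix \ref{classical}) leads to a second order equation for each component
of a field in $\R^3$, to which elliptic regularity theory is then applied.

The ingredients used below are classical. Difference quotients go back to
Nirenberg \cite{Nirenberg}, the integrated Cartan formula for translations
underlies de Rham's regularization \cite{deRham}, and pairing $E$ with $\eps E$
is familiar from the div-curl lemma of Murat and Tartar \cite{Murat}. The
localization, the induction over $m$ and the recovery of the normal derivative
follow \cite{KP}; for inequality \eqref{Binv} compare also
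\cite[Lemma 3.1]{Sil}. Rescaling on dyadic annuli is standard for weighted
spaces, see e.g.\ \cite{Bartnik}. Our contribution is the direct tangential
estimate by means of Lemma \ref{cartanlem}.

\section{Preliminaries and definitions}

Throughout, $M$ is a smooth Riemannian manifold of dimension $N$. The open set
$\om\subset M$ either has compact closure or is an exterior domain of $M=\R^N$,
that is, a domain with compact complement. Our model domain is the half space
$$U:=\{x\in\R^N:x_N<0\},$$
to which the definitions below apply as well. We say that $\om$ has a
$\rC^k$-boundary if every boundary point lies in a $\rC^k$-chart onto a ball
centered at the origin in which $\om$ is given by $x_N<0$.

Forms are complex valued. The rank $q\in\{0,\dots,N\}$ of $E$ is fixed, forms of
rank $-1$ or $N+1$ are zero, and we omit the rank from the names of spaces. We
write $(\cdot,\cdot)$ and $|\cdot|$ for the pointwise scalar product and norm,
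and $\skp{\cdot}{\cdot}$ and $\norm{\cdot}$ for those of $\rL^2$. The spaces
$\rH^k(\om)$ and $\rH^{m+1/2}(\dom)$ are defined componentwise in finitely many
charts. For $k\le m+1$, charts of class $\rC^{m+2}$ may be used, and different
choices give equivalent norms.

The operators $\dd$ and $\delta$ are taken in the weak sense. As in \cite{KP},
$-\delta$ is the formal adjoint of $\dd$. We equip
$$\rD(\om):=\{E\in\rL^2(\om):\dd E\in\rL^2(\om)\}$$
with the graph norm. The closure in $\rD(\om)$ of the space $\Cn(\om)$ of smooth
forms with compact support in $\om$ is denoted by $\Dn(\om)$.

The tangential trace is the usual weak one. Let $\om$ have a $\rC^2$-boundary
with embedding $\iota:\dom\hookrightarrow M$. For $\lambda\in\rL^2(\dom)$ the
equation $\gamma_tE=\lambda$ means that
\begin{equation}\label{trace}
\int_\om\big(\dd E\wedge\Psi+(-1)^qE\wedge\dd\Psi\big)
=\int_\dom\lambda\wedge\iota^*\Psi
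\end{equation}
for all $\rC^1$-forms $\Psi$ of rank $N-q-1$ with compact support in a chart of
$M$. This condition is invariant under $\rC^2$-changes of coordinates. For
$E\in\rH^1$ it holds, by Stokes' theorem, with $\lambda=\iota^*E$ formed from the
traces of the components. Replacing $\Psi$ by $\chi\Psi$ shows that
$\gamma_t(\chi E)=\chi\gamma_tE$ for cut-off functions $\chi$.

\begin{defini}
A field $\eps$ of linear maps on $q$-forms is {\sf $\rC^k$-coercive} if its
coefficients are of class $\rC^k$ and, for some $K\ge1$ and at all points,
$$\re(\eps v,v)\ge K^{-1}|v|^2\quad\text{for all }v,\qquad
|\p^\alpha\eps|\le K\quad\text{for all }|\alpha|\le k.$$
We call $K$ a {\sf bound} of $\eps$. On a manifold the derivatives refer to a
fixed finite family of charts.
\end{defini}

The $\rC^k$-admissible transformations of \cite{KP} are the real and symmetric
ones among these. In exterior domains we put $\rho:=(1+|x|^2)^{1/2}$ and use, for
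$s\in\R$, the two scales of weighted spaces with the norms
$$\norm{u}_{\bH^m_s(\om)}^2:=\sum_{|\alpha|\le m}\norm{\rho^s\p^\alpha u}^2,\qquad
\norm{u}_{\rH^m_s(\om)}^2:=\sum_{|\alpha|\le m}\norm{\rho^{s+|\alpha|}\p^\alpha u}^2.$$
For $m=0$ both spaces are denoted by $\rL^2_s(\om)$.

In Euclidean space let $R_jv:=\dd x^j\wedge v$. Its pointwise adjoint $T_j$ is
the contraction with $e_j$. Both have norm at most $1$, and $T_jR_i+R_iT_j$
equals $\id$ for $i=j$ and $0$ otherwise. With $\p_j$ acting componentwise,
\begin{equation}\label{ddelta}
\dd=\sum_{j=1}^NR_j\p_j,\qquad\delta=\sum_{j=1}^NT_j\p_j,
\end{equation}
and Cartan's formula follows:
\begin{equation}\label{cartan}
\p_j=T_j\dd+\dd T_j.
\end{equation}
For $j<N$ and $h\ne0$ we define componentwise on $U$
$$\p_j^hu:=\frac{u(\cdot+he_j)-u}{h},\qquad
A_j^hu:=\int_0^1u(\cdot+the_j)\,dt.$$
These operators preserve $\Cn(U)$ and commute with each other and with $\dd$ and
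$T_j$. In $\rL^2(U)$ we have
\begin{equation}\label{rules}
\norm{A_j^hu}\le\norm{u},\qquad(\p_j^h)^*=-\p_j^{-h},\qquad
\norm{\p_j^{-h}u}=\norm{\p_j^hu}.
\end{equation}
Besides mollification and the product and chain rules, we use two standard facts
about scalar functions, see \cite[\S\S\,8, 9]{Wloka}.
\begin{itemize}
\item[\bf(a)] If $u\in\rL^2(U)$ and $\norm{\p_j^hu}\le C$ for all $h\neq0$, then
$\p_ju\in\rL^2(U)$ and $\norm{\p_ju}\le C$. Conversely, if
$u,\p_ju\in\rL^2(U)$, then $\p_j^hu=A_j^h\p_ju\to\p_ju$ in $\rL^2(U)$ as $h\to0$.
\item[\bf(b)] The trace map $\rH^{m+1}(U)\to\rH^{m+1/2}(\p U)$ has a bounded
linear right inverse.
\end{itemize}

\section{Regularity theorems}\label{results}

\begin{theo}\label{bounded}
Let $m\in\N_0$. Assume that $\om\subset M$ has compact closure and a
$\rC^{m+2}$-boundary, and that $\eps$ is $\rC^{m+1}$-coercive. Then every
$q$-form $E\in\rL^2(\om)$ with
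$$\dd E\in\rH^m(\om),\qquad\delta\eps E\in\rH^m(\om),\qquad
\gamma_tE\in\rH^{m+1/2}(\dom)$$
belongs to $\rH^{m+1}(\om)$, and with $c$ independent of $E$
$$\norm{E}_{\rH^{m+1}(\om)}\le c\big(\norm{E}_{\rL^2(\om)}+\norm{\dd E}_{\rH^m(\om)}
+\norm{\delta\eps E}_{\rH^m(\om)}+\norm{\gamma_tE}_{\rH^{m+1/2}(\dom)}\big).$$
\end{theo}

\begin{theo}\label{exterior}
Let $m\in\N_0$ and $s\in\R$. Assume that $\om\subset\R^N$ is an exterior domain
with $\rC^{m+2}$-boundary and that $\eps$ is $\rC^{m+1}$-coercive. Consider a
$q$-form $E$ with $E,\dd E,\delta\eps E\in\rL^2_s(\om)$ and
$\gamma_tE\in\rH^{m+1/2}(\dom)$. The following hold with $c$ independent of $E$.
\begin{itemize}
\item[\rm\bf(i)] If $\dd E,\delta\eps E\in\bH^m_s(\om)$, then
$E\in\bH^{m+1}_s(\om)$ and
$$\norm{E}_{\bH^{m+1}_s}\le c\big(\norm{E}_{\rL^2_s}+\norm{\dd E}_{\bH^m_s}
+\norm{\delta\eps E}_{\bH^m_s}+\norm{\gamma_tE}_{\rH^{m+1/2}(\dom)}\big).$$
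\item[\rm\bf(ii)] If $\rho^{|\alpha|}\p^\alpha\eps$ is bounded for all
$|\alpha|\le m+1$ and $\dd E,\delta\eps E\in\rH^m_{s+1}(\om)$, then
$E\in\rH^{m+1}_s(\om)$ and
$$\norm{E}_{\rH^{m+1}_s}\le c\big(\norm{E}_{\rL^2_s}+\norm{\dd E}_{\rH^m_{s+1}}
+\norm{\delta\eps E}_{\rH^m_{s+1}}+\norm{\gamma_tE}_{\rH^{m+1/2}(\dom)}\big).$$
\end{itemize}
\end{theo}

\begin{rem}
These statements contain Theorems 3.1 and 3.2 of \cite{KP}. There $\eps$ is real
and symmetric, and part {\rm(ii)} requires in addition that
$\eps=\eps_0\,\id+O(|x|^{-\tau})$ at infinity for some $\eps_0,\tau>0$. The
variants with prescribed normal trace of $\eps E$ follow by applying the theorems
to the form $*\eps E$ and the transformation $*\,\eps^{-1}*^{-1}$, where $*$ is
the Hodge operator.
\end{rem}

\section{Proofs}

\subsection{Riemannian manifolds with compact closure}

\begin{proof}[\bf Proof of Theorem \ref{bounded}]
By induction over $m$ we may assume that $E\in\rH^m(\om)$ and that
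$\norm{E}_{\rH^m(\om)}$ is bounded by the right side of the asserted estimate.
For $m=0$ this is trivial. Let $W$ be the domain of a boundary chart, or of an
interior chart whose image we place inside $U$, and let $\chi$ be a smooth
function with compact support in $W$. By a finite partition of unity it suffices
to show that $\chi E\in\rH^{m+1}$ and
\begin{equation}\label{local}
\norm{\chi E}_{\rH^{m+1}}\le c\big(\norm{E}_{\rH^m}+\norm{\dd E}_{\rH^m}
+\norm{\delta\eps E}_{\rH^m}+\norm{\chi\gamma_tE}_{\rH^{m+1/2}(\dom)}\big),
\end{equation}
where the norms without a specified domain are taken over $W\cap\om$.

We work in the chart. By Lemma \ref{metric} the metric can be absorbed into
$\eps$, so we may suppose that it is Euclidean. Choose a smooth function
$0\le\psi\le1$ with compact support in $W$ and $\psi=1$ on $\supp\chi$. Then
$\tilde\eps:=\psi\eps+(1-\psi)\id$ is $\rC^{m+1}$-coercive on all of $U$. The form
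$\chi E$, extended by zero to $U$, has the trace $\chi\gamma_tE$, and
$$\dd(\chi E)=\chi\dd E+\sum_j(\p_j\chi)R_jE,\qquad
\delta(\tilde\eps\chi E)=\chi\delta\eps E+\sum_j(\p_j\chi)T_j\eps E$$
belong to $\rH^m(U)$. Applying {\bf(b)} to the components of $\chi\gamma_tE$, we
find $\check E\in\rH^{m+1}(U)$ with the same tangential trace and
$\norm{\check E}_{\rH^{m+1}(U)}\le c\norm{\chi\gamma_tE}_{\rH^{m+1/2}(\dom)}$.
By Lemma \ref{density} we have $\chi E-\check E\in\Dn(U)$. Thus \eqref{local}
follows from the next lemma, applied to $\chi E-\check E$ and $\tilde\eps$.
\end{proof}

\begin{lem}\label{model}
Let $\eps$ be $\rC^{m+1}$-coercive on $U$ with bound $K$. If $E\in\Dn(U)$ and
$\dd E,\delta\eps E\in\rH^m(U)$, then $E\in\rH^{m+1}(U)$ and
$$\norm{E}_{\rH^{m+1}(U)}\le cY,\qquad
Y:=\norm{E}+\norm{\dd E}_{\rH^m(U)}+\norm{\delta\eps E}_{\rH^m(U)},$$
where $c$ depends only on $N$, $m$ and $K$.
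\end{lem}

The proof rests on the following version of \eqref{idea}.

\begin{lem}\label{cartanlem}
Let $E\in\Dn(U)$ and $F,\delta F\in\rL^2(U)$. Then for $j<N$ and $h\ne0$
\begin{equation}\label{identity}
\skp{\p_j^hE}{\p_j^hF}
=\skp{T_jA_j^h\dd E}{\p_j^hF}+\skp{T_jA_j^h\p_j^{-h}E}{\delta F}.
\end{equation}
In particular,
\begin{equation}\label{key}
|\skp{\p_j^hE}{\p_j^hF}|
\le\norm{\dd E}\,\norm{\p_j^hF}+\norm{\p_j^hE}\,\norm{\delta F}.
\end{equation}
\end{lem}

\begin{proof}[\bf Proof]
For fixed $h$ both sides of \eqref{identity} are continuous in $E$ with respect
to the graph norm, so we may take $E\in\Cn(U)$. Then $\Phi:=T_jA_j^hE$ belongs to
$\Cn(U)$, and \eqref{cartan} gives
$$\p_j^hE=\p_jA_j^hE=T_jA_j^h\dd E+\dd\Phi.$$
By the definition of the weak co-derivative,
$$\skp{\dd\Phi}{\p_j^hF}=-\skp{\dd\p_j^{-h}\Phi}{F}=\skp{\p_j^{-h}\Phi}{\delta F}.$$
This proves \eqref{identity}, and \eqref{key} follows from \eqref{rules}.
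\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{model}]
We use induction over $m$ and begin with the tangential derivatives. We claim
that $E$ and $\p_jE$, $j<N$, belong to $\rH^m(U)$ with
\begin{equation}\label{tangential}
\norm{E}_{\rH^m(U)}+\sum_{j<N}\norm{\p_jE}_{\rH^m(U)}\le cY.
\end{equation}

Let $m=0$, and put $F:=\eps E$ and $X:=\norm{\p_j^hE}$. We have
$$\p_j^hF=\eps(\cdot+he_j)\,\p_j^hE+(\p_j^h\eps)E,\qquad|\p_j^h\eps|\le K,$$
and hence $\norm{\p_j^hF}\le K(X+Y)$. Coercivity and \eqref{key} yield
$$K^{-1}X^2\le|\skp{\p_j^hE}{\p_j^hF}|+KXY\le3KXY+KY^2.$$
Therefore $X\le4K^2Y$ for all $h$, and {\bf(a)} gives \eqref{tangential}.

Let $m\ge1$. The lemma for $m-1$ shows that $E\in\rH^m(U)$ with norm at most
$cY$. By {\bf(a)} the forms $\p_j^hE\in\Dn(U)$ converge to $\p_jE$ in the graph
norm, so $\p_jE\in\Dn(U)$. Moreover,
$$\dd\p_jE=\p_j\dd E,\qquad
\delta\eps\p_jE=\p_j\delta\eps E-\delta\big((\p_j\eps)E\big)$$
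lie in $\rH^{m-1}(U)$ with norms at most $cY$. The lemma for $m-1$, now applied
to $\p_jE$, gives \eqref{tangential}.

It remains to treat the normal derivative, for any $m\ge0$. The maps $P:=T_NR_N$
and $Q:=R_NT_N=\id-P$ are the orthogonal projections onto the components without
and with the factor $\dd x^N$. Put $B:=P+Q\eps$. By \eqref{ddelta} we have, in
the sense of distributions,
$$\p_N(BE)=T_N\Big(\dd E-\sum_{j<N}R_j\p_jE\Big)
+R_N\Big(\delta\eps E-\sum_{j<N}T_j\p_j(\eps E)\Big).$$
By \eqref{tangential} and the product rule, the right side lies in $\rH^m(U)$
with norm at most $cY$, and so do $BE$ and $\p_j(BE)$ for $j<N$. Hence
$BE\in\rH^{m+1}(U)$ with norm at most $cY$. Finally, since
$|Bv|^2=|Pv|^2+|Q\eps v|^2$,
\begin{equation}\label{Binv}
K^{-1}|v|^2\le\re(\eps v,v)=\re(\eps v,Pv)+\re(Q\eps v,v)\le(K+1)\,|v|\,|Bv|.
\end{equation}
Thus the matrix $B$ has a uniformly bounded inverse. Because of
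$\p_iB^{-1}=-B^{-1}(\p_iB)B^{-1}$, the derivatives of $B^{-1}$ up to order $m+1$
are bounded in terms of $N$, $m$ and $K$ as well. The assertion follows from
$E=B^{-1}(BE)$.
\end{proof}

\subsection{Exterior domains}

\begin{proof}[\bf Proof of Theorem \ref{exterior}]
Put $\theta:=0$ in case (i) and $\theta:=1$ in case (ii), and write
$$\norm{u}_{m,s,G}^2:=\sum_{|\alpha|\le m}
\norm{\rho^{s+\theta|\alpha|}\p^\alpha u}_{\rL^2(G)}^2.$$
As before, by induction over $m$ we may assume that $\norm{E}_{m,s,\om}$ is
bounded by the right side of the asserted estimate. The proof of \eqref{local}
was local. It shows that $E$ is of class $\rH^{m+1}$, with the required bound, on
each bounded part of $\om$. So only the norm of $E$ near infinity has to be
estimated.

We choose open sets $V$, $W$ with $\overline V\subset W$, maps $\phi_k$ and
numbers $\rho_k$ as follows:
\begin{center}
\renewcommand{\arraystretch}{1.3}
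\begin{tabular}{|c||c|c|c|c|}
\hline
 & $V$ & $W$ & $\phi_k(x)$ & $\rho_k$\\
\hline\hline
(i) & $(0,1)^N$ & $(-1,2)^N$ & $x+k,\ k\in\mathbb{Z}^N$ & $|k|$\\
\hline
(ii) & $\{1<|x|<2\}$ & $\{1/2<|x|<4\}$ & $2^kx,\ k\in\N$ & $2^k$\\
\hline
\end{tabular}
\end{center}
We keep only the indices with $|k|\ge k_0$ for a fixed large $k_0$. Then the sets
$W_k:=\phi_k(W)$ lie in $\om$, and no point belongs to more than $3^N$ of them.
The sets $V_k:=\phi_k(V)$ cover a neighborhood of infinity up to a null set. On
$W_k$ the weight $\rho$ is comparable to $\rho_k$, uniformly in $k$. Since
$\phi_k$ dilates by the factor $\rho_k^\theta$, our assumptions on $\eps$ imply
that the transformations $\eps_k:=\eps\circ\phi_k$ are $\rC^{m+1}$-coercive on
$W$ with a common bound.

Let $E_k:=E\circ\phi_k$ componentwise. We apply \eqref{local} to $E_k$ and
$\eps_k$ on $W$, with a translation as interior chart and a fixed $\chi$ equal to
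$1$ on $V$. There is no boundary term, and by Lemma \ref{model} the constant does
not depend on $k$:
$$\norm{E_k}_{\rH^{m+1}(V)}^2\le c\big(\norm{E_k}_{\rH^m(W)}^2
+\norm{\dd E_k}_{\rH^m(W)}^2+\norm{\delta\eps_kE_k}_{\rH^m(W)}^2\big).$$
When we change variables back, the Jacobians cancel, and each derivative,
including $\dd$ and $\delta$, contributes a factor $\rho_k^\theta$.
Multiplication by $\rho_k^{2s}$ therefore gives
$$\norm{E}_{m+1,s,V_k}^2\le c\big(\norm{E}_{m,s,W_k}^2
+\norm{\dd E}_{m,s+\theta,W_k}^2+\norm{\delta\eps E}_{m,s+\theta,W_k}^2\big).$$
Summation over $k$ proves both (i) and (ii).
\end{proof}

\appendix

\section{Appendix}

We prove here the two routine facts used in the reduction to the half space.

\subsection{Density results}

\begin{lem}\label{density}
If $E\in\rD(U)$ and $\gamma_tE=0$, then $E\in\Dn(U)$.
\end{lem}

\begin{proof}[\bf Proof]
Denote extension by zero to $\R^N$ by a superscript $0$. For $\lambda=0$,
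equation \eqref{trace} says that $\dd(E^0)=(\dd E)^0$, so $E^0\in\rD(\R^N)$. The
translates $E^0(\cdot+te_N)$ are supported in $\{x_N\le-t\}$ and converge to
$E^0$ in the graph norm as $t\downarrow0$. Cutting off at infinity and mollifying
approximates each of them in that norm by forms in $\Cn(U)$.
\end{proof}

\begin{rem}
In \cite{KP} the trace is defined by testing with one fixed $\rH^1$-extension of
each boundary form. This gives the same notion, since for $\Psi\in\rH^1$ the left
side of \eqref{trace} depends only on $\iota^*\Psi$. Indeed, if $E$ is $\rC^1$ up
to the boundary, this is Stokes' theorem. The general case follows by
approximation in the graph norm: in a boundary chart, mollify
$(\chi E)(\cdot-te_N)$, which is defined for $x_N<t$, and let $t\downarrow0$.
\end{rem}

\subsection{Linear transformations}

In a $\rC^{m+2}$-chart we mark Euclidean objects by the subscript $e$. We define
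positive definite matrices $G_q$ of class $\rC^{m+1}$ by
$$(v,w)\,d\mathrm{vol}=(G_qv,w)_e\,dx\qquad\text{for $q$-forms }v,w.$$

\begin{lem}\label{metric}
Let $\eps$ be $\rC^{m+1}$-coercive and $E,\delta\eps E\in\rL^2$. On the part of
$\om$ in any relatively compact subset of the chart, $G_q\eps$ is
$\rC^{m+1}$-coercive for the Euclidean metric and
$$\delta_e(G_q\eps E)=G_{q-1}\,\delta\eps E.$$
In particular, $\delta_e(G_q\eps E)$ and $\delta\eps E$ have equivalent
$\rH^m$-norms there.
\end{lem}

\begin{proof}[\bf Proof]
Coercivity follows from $(G_q\eps v,v)_e\,dx=(\eps v,v)\,d\mathrm{vol}$. By
mollification the weak definition of $\delta$ extends to $\rC^1$-forms $\Phi$
with compact support in $\om$. For those supported in the chart we get
\[\int(G_q\eps E,\dd\Phi)_e\,dx=\skp{\eps E}{\dd\Phi}=-\skp{\delta\eps E}{\Phi}
=-\int(G_{q-1}\delta\eps E,\Phi)_e\,dx.\qedhere\]
\end{proof}

\section{Translation to classical vector analysis}\label{classical}

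Let $M=\R^3$ and $q=1$, and let $\nu$ be the outer unit normal. Then $\dd E$,
$\delta\eps E$ and $\gamma_tE$ correspond to $\curl E$, $\dive\eps E$ and
$\nu\times E$. The estimate of Theorem \ref{bounded} becomes
$$\norm{E}_{\rH^{m+1}(\om)}\le c\big(\norm{E}_{\rL^2(\om)}
+\norm{\curl E}_{\rH^m(\om)}+\norm{\dive\eps E}_{\rH^m(\om)}
+\norm{\nu\times E}_{\rH^{m+1/2}(\dom)}\big),$$
and Theorem \ref{exterior} translates in the same way. Cartan's formula reads
$$\p_jE=(\curl E)\times e_j+\grad E_j.$$
In the half space, $\nu\times E=0$ means that $E_1$ and $E_2$ vanish on the
boundary. For smooth fields of bounded support and $j=1,2$, identity \eqref{idea}
then takes the form
$$\skp{\p_jE}{\p_jF}=\skp{(\curl E)\times e_j}{\p_jF}+\skp{\p_jE_j}{\dive F}.$$

\end{document}
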